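\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\vak}{\mathbf 1}
\newcommand{\hf}{\tfrac12}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Irreducible Wakimoto modules]{A short proof of the classification of irreducible Wakimoto modules for $A_1^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, Secondary 17B67}
\keywords{Wakimoto modules, critical level, symplectic fermions, Schur polynomials}

\begin{abstract}
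Adamovi\'c determined all $\chi\in\C((z))$ for which the Wakimoto module $W_{-\chi}$ for $\widehat{sl_2}$ at the critical level is irreducible. We give a short, self-contained proof of his theorem. We show directly that $W_{-\chi}$ is reducible exactly when the equation $u'+\chi u=0$ has a non-zero Laurent series solution with zero residue. The Schur polynomial in the classification is the residue of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Wakimoto modules realize affine Lie algebras on Fock spaces (cf.\ \cite{W}, \cite{FF}, \cite{F}). For $A_1^{(1)}$ at the critical level they form a family $W_{-\chi}$ indexed by Laurent series $\chi$. In \cite{A1}, Adamovi\'c related them to modules $\widetilde F_\chi$ for a Lie superalgebra $\cA$ and proved that many of them are irreducible. He completed the classification in \cite{A2}. His result is the equivalence of (1), (2) and (3) in the theorem below, and we prove it by way of the additional condition (4). The Schur polynomials $S_r$ are defined by
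\begin{equation}\label{schur}
\exp\Big(\sum_{n\ge1}\frac{x_n}{n}z^n\Big)=\sum_{r\ge0}S_r(x_1,x_2,\dots)z^r,
\end{equation}
and $S_r(-\chi)$ stands for $S_r(-\chi_{-1},-\chi_{-2},\dots)$.

\begin{theorem}\label{main}
For $\chi(z)=\sum_{n\in\Z}\chi_nz^{-n-1}\in\C((z))$ the following are equivalent.
\begin{enumerate}
\item The $A_1^{(1)}$--module $W_{-\chi}$ is irreducible.
\item The $\cA$--module $\widetilde F_\chi$ is irreducible.
\item One of the following holds:
\begin{itemize}
\item[(i)] $\chi_p\ne0$ for some $p\ge1$;
\item[(ii)] $\chi_p=0$ for all $p\ge1$, and $\chi_0\in\{1\}\cup(\C\setminus\Z)$;
\item[(iii)] $\chi_p=0$ for all $p\ge1$, $\chi_0=\ell+1$ with $\ell\in\Z_{>0}$, and $S_\ell(-\chi)\ne0$.
\end{itemize}
\item The only $u\in\C((z))$ with $u'+\chi u=0$ and $\Res_z u=0$ is $u=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{A1}, \cite{A2} treats $\widetilde F_\chi$ case by case, through calculations in a basis and a determinant formula for $S_\ell$. It then passes to $W_{-\chi}$ by a functor of Kazama--Suzuki type, whose properties rest on the structure of an auxiliary vertex superalgebra. The recent paper \cite{AP} relies on that proof, and \cite{CDS} develops such functors into equivalences of categories. We know of no other proof of the whole theorem.

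Here one argument covers both modules and all $\chi$. Each module carries fermionic fields $\psi^\pm(z)$, and every submodule $N$ is stable under $\psi^+$ and $(\partial_z+\chi)\psi^-$. If $v\in N$ and a functional $\lambda$ vanishes on $N$, then $u=\lambda(\psi^-(z)v)$ is a solution as in (4). Conversely, a non-zero solution $u=y'$ gives an operator $\Res_z y(z)\psi^+(z)$ whose kernel is a proper non-zero submodule. Beyond the definitions, we use only Wick's formula and the irreducibility of the Fock modules for the Clifford and Weyl algebras.

The idea that fermions control $W_{-\chi}$, and the field $(\partial_z+\chi)\psi^-$ itself, come from \cite{A1}. For $\chi=-n/z$ with $n\in\Z_{\ge0}$, the kernel above already appears in \cite[Proposition 5.3]{A1}. We construct the fermions inside $W_{-\chi}$ as $Z$--operators in the sense of \cite{LW}, \cite{LP}; see \cite{DJM}, \cite{AJM} for $Z$--operators at the critical level. That these operators are symplectic fermions is a known form of the Friedan--Martinec--Shenker bosonization (cf.\ \cite{FMS}, \cite{Wa}, \cite{R}), and we include its short proof. Our contribution is Proposition \ref{criterion} and its direct application to both modules.

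\section{The Clifford algebra and the modules $\widetilde F_\chi$}

A \emph{field} on a complex vector space $M$ is a formal series of operators $A(z)$ such that $A(z)v\in M((z))$ for all $v\in M$. A subspace is \emph{stable} under $A(z)$ if it is stable under every coefficient of $A(z)$. We fix $\chi\in\C((z))$ and put
$$D=\partial_z+\chi(z).$$

The Clifford algebra has generators $\Psi^\pm(r)$, $r\in\hf+\Z$, and relations $\{\Psi^+(r),\Psi^-(s)\}=\delta_{r+s,0}$, $\{\Psi^\pm(r),\Psi^\pm(s)\}=0$. Its Fock module is generated by a vector $\vak$ which is killed by all $\Psi^\pm(r)$ with $r>0$. Put $\Psi^\pm(z)=\sum_r\Psi^\pm(r)z^{-r-1/2}$, and consider the subspace
$$\widetilde F=\bigwedge\big(\Psi^+(-n-\hf),\ \Psi^-(-n+\hf)\mid n\ge1\big)\vak$$
of the Fock module.

The Lie superalgebra $\cA$ of \cite{A1}, \cite{A2} is spanned by central elements $S(n)$, $T(n)$, $C$ $(n\in\Z)$ and odd elements $G^\pm(r)$ $(r\in\hf+\Z)$. Its only non-zero brackets are
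$$\{G^+(r),G^-(s)\}=2S(r+s)+(r-s)T(r+s)+\tfrac C3(r^2-\tfrac14)\delta_{r+s,0}.$$
The module $\widetilde F_\chi$ is the space $\widetilde F$, on which the central elements act as scalars and the fields $G^\pm(z)=\sum_rG^\pm(r)z^{-r-3/2}$ act as
\begin{equation}\label{G}
G^+(z)=\partial_z\Psi^+(z),\qquad G^-(z)=D\Psi^-(z).
\end{equation}

We now name the structure which $\widetilde F_\chi$ shares with $W_{-\chi}$. A \emph{fermionic system} is a vector space $M$ with two fields $\psi^\pm(z)=\sum_{n\in\Z}\psi^\pm(n)z^{-n-1}$ and a set $\cH$ of operators, possibly empty, such that:
\begin{itemize}
\item[(F1)] $\{\psi^+(m),\psi^-(n)\}=m\delta_{m+n,0}$ and $\{\psi^\pm(m),\psi^\pm(n)\}=0$;
\item[(F2)] $[H,\psi^\pm(z)]\in\C\psi^\pm(z)$ for every $H\in\cH$;
\item[(F3)] $\psi^-(0)$ kills some non-zero vector;
\item[(F4)] the only subspaces stable under $\cH$, $\psi^+(z)$ and $\psi^-(z)$ are $0$ and $M$.
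\end{itemize}
A \emph{$\chi$--submodule} of $M$ is a subspace stable under $\cH$, $\psi^+(z)$ and $D\psi^-(z)$.

\begin{lemma}\label{F-system}
The space $\widetilde F$, with $\psi^+=\partial_z\Psi^+$, $\psi^-=-\Psi^-$ and $\cH=\emptyset$, is a fermionic system. Its $\chi$--submodules are the $\cA$--submodules of $\widetilde F_\chi$.
\end{lemma}

\begin{proof}
We have $\psi^+(n)=-n\Psi^+(n-\hf)$ and $\psi^-(n)=-\Psi^-(n+\hf)$, which gives (F1) and (F3). Condition (F2) is empty. Up to non-zero scalars, the operators $\psi^\pm(n)$ with $n\ne0$ are the multiplications by the generators of the exterior algebra $\widetilde F$ and the derivatives with respect to them. This gives (F4). The last claim follows from \eqref{G}.
\end{proof}

\section{Schur polynomials and the irreducibility criterion}

\begin{lemma}\label{ode}
Conditions {\rm(3)} and {\rm(4)} of Theorem \ref{main} are equivalent.
\end{lemma}

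\begin{proof}
If $u\ne0$ and $Du=0$, then $\chi=-u'/u$ has at most a simple pole, and its residue is an integer. So (3) and (4) both hold unless $\chi=(\ell+1)z^{-1}+\sum_{n\ge1}\chi_{-n}z^{n-1}$ with $\ell\in\Z$. For such $\chi$, the solutions of $Du=0$ are the scalar multiples of
$$z^{-\ell-1}\exp\Big(-\sum_{n\ge1}\frac{\chi_{-n}}nz^n\Big)=\sum_{r\ge0}S_r(-\chi)z^{r-\ell-1}.$$
The residue of this series is $0$ if $\ell<0$, is $1$ if $\ell=0$, and is $S_\ell(-\chi)$ if $\ell>0$.
\end{proof}

\begin{proposition}\label{criterion}
A fermionic system $M$ has no $\chi$--submodules other than $0$ and $M$ if and only if $\chi$ satisfies condition {\rm(4)}.
\end{proposition}

\begin{proof}
By (F1), $\psi^-(0)$ anticommutes with every $\psi^\pm(n)$, and by (F2) its kernel is stable under $\cH$. Hence (F3) and (F4) give $\psi^-(0)=0$.

Assume (4), and let $N$ be a $\chi$--submodule. For $v\in N$ and a linear functional $\lambda$ on $M$ with $\lambda(N)=0$, put $u(z)=\lambda(\psi^-(z)v)\in\C((z))$. Then
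\begin{equation}\label{coefficient}
Du=\lambda\big(D\psi^-(z)v\big)=0,\qquad \Res_zu=\lambda\big(\psi^-(0)v\big)=0,
\end{equation}
so $u=0$. Since $v$ and $\lambda$ were arbitrary, $N$ is stable under $\psi^-(z)$. By (F4), $N=0$ or $N=M$.

Conversely, let $u\ne0$ satisfy $Du=0$ and $\Res_zu=0$. The second condition lets us write $u=y'$ with $y=\sum_ny_nz^n\in\C((z))$. Put
\begin{equation}\label{Q}
Q=\Res_zy(z)\psi^+(z)=\sum_ny_n\psi^+(n);
\end{equation}
the sum is finite on every vector. By (F1),
$$\{Q,\psi^+(z)\}=0,\qquad \{Q,\psi^-(z)\}=\sum_nny_nz^{n-1}=u(z).$$
Thus $Q^2=0$, $Q\ne0$, and $\{Q,D\psi^-(z)\}=Du=0$. Also $[H,Q]\in\C Q$ for $H\in\cH$, by (F2). Therefore $\Ker Q$ is a $\chi$--submodule different from $0$ and $M$.
\end{proof}

Together with Lemmas \ref{F-system} and \ref{ode}, this proves that (2), (3) and (4) are equivalent.

\section{Wakimoto modules}

The Weyl algebra has generators $a(n)$, $a^*(n)$, $n\in\Z$, with $[a(m),a^*(n)]=\delta_{m+n,0}$ and all other commutators zero. Let $W$ be its irreducible Fock module, generated by a vector $\vak$ with $a(n)\vak=a^*(n+1)\vak=0$ for $n\ge0$. Put $a(z)=\sum_na(n)z^{-n-1}$ and $a^*(z)=\sum_na^*(n)z^{-n}$. The Wakimoto module $W_{-\chi}$ is the space $W$ with the following action of $A_1^{(1)}$ at level $-2$ (cf.\ \cite{W}, \cite{F}):
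\begin{align*}
e(z)&=a(z),\\
h(z)&=2J(z)-\chi(z),\qquad\text{where } J(z)=-\no{a^*(z)a(z)},\\
f(z)&=-\no{a^*(z)^2a(z)}-2\partial_za^*(z)-\chi(z)a^*(z).
\end{align*}
As in \cite{A1}, \cite{A2}, the degree derivation is not included in $A_1^{(1)}$.

Write $a^+=a$, $a^-=a^*$ and $J(z)=\sum_nJ(n)z^{-n-1}$. Negative powers of a binomial are always expanded in non-negative powers of its second term. Wick's formula gives
\begin{gather}
a(z)a^*(w)-\frac1{z-w}=\no{a(z)a^*(w)}=a^*(w)a(z)+\frac1{w-z},\label{wick}\\
[J(n),a^\pm(z)]=\pm z^na^\pm(z),\qquad [J(m),J(n)]=-m\delta_{m+n,0}.\label{heis}
\end{gather}
Let $J_<(z)$ and $J_\ge(z)$ be the parts of $J(z)$ with $n<0$ and $n\ge0$. Define
$$P(z)=\exp\Big(\sum_{n\ge1}\frac{J(-n)}nz^n\Big),\qquad R(z)=z^{J(0)}\exp\Big(-\sum_{n\ge1}\frac{J(n)}nz^{-n}\Big),$$
so that $\partial_zP=J_<P$ and $\partial_zR=J_\ge R$. The operator $J(0)$ is diagonalizable with integer eigenvalues. For $n>0$, $J(n)$ lowers by $n$ the non-negative grading of $W$ in which $a(-k)$ and $a^*(-k)$ have degree $k$. Hence $R(z)^{\pm1}$ act on $W[z,z^{-1}]$, while $P(z)^{\pm1}$ act on $W((z))$. We obtain two fields on $W$:
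$$\psi^\pm(z)=P(z)^{\pm1}\,a^\pm(z)\,R(z)^{\pm1}.$$

\begin{lemma}\label{Z}
The fields $\psi^\pm(z)$ have the following properties.
\begin{itemize}
\item[(a)] $[J(n),\psi^\pm(z)]=\pm\delta_{n,0}\,\psi^\pm(z)$.
\item[(b)] They satisfy {\rm(F1)}.
\item[(c)] $D\psi^-(z)=-P(z)^{-1}f(z)R(z)^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{heis}, $[J(n),P^{\pm1}]=\mp z^nP^{\pm1}$ for $n>0$, and $[J(n),R^{\pm1}]=\mp z^nR^{\pm1}$ for $n<0$. For all other $n$ these commutators vanish. So the contribution $\pm z^n$ of $a^\pm(z)$ is cancelled unless $n=0$.

(b) Let $\epsilon,\eta$ be signs, identified with $\pm1$. From (a) and \eqref{heis} we get
\begin{align*}
R(z)^\epsilon\psi^\eta(w)&=z^{\epsilon\eta}\,\psi^\eta(w)R(z)^\epsilon,\\
a^\epsilon(z)P(w)^\eta&=(1-w/z)^{\epsilon\eta}\,P(w)^\eta a^\epsilon(z).
\end{align*}
Therefore
\begin{equation}\label{product}
\psi^\epsilon(z)\psi^\eta(w)=(z-w)^{\epsilon\eta}\,P(z)^\epsilon P(w)^\eta\,a^\epsilon(z)a^\eta(w)\,R(z)^\epsilon R(w)^\eta.
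\end{equation}
For $\epsilon=\eta$ the right side is antisymmetric in $z$ and $w$, so $\{\psi^\epsilon(z),\psi^\epsilon(w)\}=0$. For $\epsilon\ne\eta$, formulas \eqref{product} and \eqref{wick} give
$$\psi^+(z)\psi^-(w)=\frac{X(z,w)}{(z-w)^2},\qquad \psi^-(w)\psi^+(z)=-\frac{X(z,w)}{(w-z)^2},$$
where
$$X(z,w)=P(z)P(w)^{-1}\big(1+(z-w)\no{a(z)a^*(w)}\big)R(z)R(w)^{-1}.$$
The series $X$ maps $W$ to $W[[z,w]][z^{-1},w^{-1}]$, so we may set $z=w$. We find
$$X(w,w)=1,\qquad (\partial_zX)(w,w)=J_<(w)-J(w)+J_\ge(w)=0.$$
Hence $X=1+(z-w)^2Y$, where $Y$ also maps $W$ to $W[[z,w]][z^{-1},w^{-1}]$. The two terms containing $Y$ cancel in the anticommutator, and
$$\{\psi^+(z),\psi^-(w)\}=\frac1{(z-w)^2}-\frac1{(w-z)^2}=\sum_{m\in\Z}mz^{-m-1}w^{m-1}.$$

(c) By Wick's formula and \eqref{heis},
\begin{align*}
J_<(z)a^*(w)+a^*(w)J_\ge(z)&=J(z)a^*(w)-[J_\ge(z),a^*(w)]\\
&=-\no{a^*(z)a^*(w)a(z)}-\frac{a^*(z)-a^*(w)}{z-w}.
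\end{align*}
At $w=z$ this reads $J_<a^*+a^*J_\ge=-\no{(a^*)^2a}-\partial_za^*$. Thus
\[
D\psi^-=P^{-1}\big(\partial_za^*+\chi a^*-J_<a^*-a^*J_\ge\big)R^{-1}=-P^{-1}fR^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{W-system}
The space $W$, with the fields $\psi^\pm$ and $\cH=\{J(n)\mid n\in\Z\}$, is a fermionic system. Its $\chi$--submodules are the $A_1^{(1)}$--submodules of $W_{-\chi}$.
\end{proposition}

\begin{proof}
Lemma \ref{Z} gives (F1) and (F2). Since $\psi^-(z)\vak=P(z)^{-1}a^*(z)\vak\in W[[z]]$, we have $\psi^-(0)\vak=0$, which is (F3).

Let $N$ be a subspace stable under $\cH$, or equivalently under $h(z)$. Then $P^{\pm1}$ preserve $N((z))$ and $R^{\pm1}$ preserve $N[z,z^{-1}]$. So $N$ is stable under a field $A$ if and only if it is stable under $P^{\pm1}AR^{\pm1}$. Taking $A=a$ and $A=a^*$, we deduce (F4) from the irreducibility of $W$ over the Weyl algebra. Taking $A=e$ and $A=f$, and using Lemma \ref{Z}(c), we obtain the last claim.
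\end{proof}

By Propositions \ref{criterion} and \ref{W-system}, conditions (1) and (4) are equivalent. This completes the proof of Theorem \ref{main}.

\medskip

It is also shown in \cite{A2} that a reducible $W_{-\chi}$ has an irreducible submodule. Our argument gives this in a more precise form.

\begin{corollary}
Suppose that $W_{-\chi}$ is reducible, and let $Q$ be as in \eqref{Q}. Then $\Ker Q$ is its only proper non-zero submodule. In particular, $\Ker Q$ and $W_{-\chi}/\Ker Q$ are irreducible. The same holds for $\widetilde F_\chi$.
\end{corollary}

\begin{proof}
Let $M$ be either module. After rescaling $u$, we may assume that its coefficient of some $z^{-m-1}$ is $1$. Then $\theta=\psi^-(m)$ satisfies $\theta^2=0$ and $\{Q,\theta\}=1$.

Let $N$ be a non-zero submodule, and take $v$ and $\lambda$ as in \eqref{coefficient}. The solutions of $Du=0$ form a line, so $\lambda(\psi^-(z)v)=\lambda(\theta v)u(z)$. Hence $\psi^-(n)N\subset N+\theta N$ for all $n$. By (F1) and (F2), the space $N+\theta N$ is then stable under $\cH$ and $\psi^\pm(z)$, so it equals $M$ by (F4).

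If $N\subset\Ker Q$, it follows that $QM=Q\theta N=N$. This applies to $\Ker Q$ itself, so $N=QM=\Ker Q$. If $N\not\subset\Ker Q$, then $QN$ is a non-zero submodule of $\Ker Q$, so $QN=QM=\Ker Q$. Therefore $M=N+\Ker Q=N+QN$. But $QN\subset N$ by \eqref{Q}, and so $N=M$.
\end{proof}

\begin{remark}
Condition {\rm(4)} says that $y''+\chi y'=0$ has only constant solutions in $\C((z))$. For $\chi=2z^{-1}+\chi_{-1}+\cdots$ we have $y'=c\,(z^{-2}-\chi_{-1}z^{-1}+\cdots)$, so a non-constant solution exists exactly when $\chi_{-1}=0$. This is the condition which underlies the Bethe ansatz equations in \cite{FFR}.
\end{remark}

\end{document}
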